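\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[$q$-supernomials and $U$-statistics]{$q$-supernomials, $U$-statistics, and the central limit theorem for fusion modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kousidis and Schulte-Geers that the basic specialization and the central string functions of fusion modules of $\mathfrak{sl}_2\otimes\mathbf{C}[t]$ are asymptotically normal, including the formulas for their means and variances. The degree is written as a sum over pairs of independent letters. It then differs from a sum of independent variables by an error so small that conditioning on a central weight does no harm. We correct one constant in the variance of the central strings. The method also proves the corresponding conjecture for symmetric powers in type $A$.
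\end{abstract}

\maketitle

\section{Introduction}

For $\vL=(L_1,\ldots,L_m)\in\mathbf{Z}_+^m$ and $s\in\mathbf{Z}_+$, the $q$-supernomial of Schilling and Warnaar \cite{SW} is the polynomial
\begin{equation}\label{eq:def}
\tilde T(\vL,s)(q)=\sum_{j_1+\cdots+j_m=s}\ \prod_{i=1}^m q^{\,j_i(j_i+L_1+\cdots+L_{i-1})}\qbinom{L_i+j_{i+1}}{j_i}_q ,
\end{equation}
where $j_{m+1}=0$. These polynomials count certain integer partitions. They are also the string functions of the fusion modules of $\mathfrak{sl}_2\otimes\mathbf{C}[t]$, the graded tensor products of Feigin and Loktev \cite{FL}, and their sum over $s$ is the basic specialization of the character. Kousidis and Schulte-Geers \cite{KS} proved the following about their coefficients.

\smallskip
{\itshape Let $\vL^N/N\to\va\neq0$. Then the basic specialization and the central string functions of $(\mathbf{C}^2)^{\ast L_1^N}\ast\cdots\ast(\mathbf{C}^{m+1})^{\ast L_m^N}$ are asymptotically normal. Their means have order $N^2$ and their variances order $N^3$, with explicit leading coefficients.}
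\smallskip

The precise statements are Theorems \ref{thm:basic} and \ref{thm:strings}. The proof in \cite{KS} treats \eqref{eq:def} as a mixture over $(j_1,\ldots,j_m)$. It combines the Mann--Whitney theorem for the components, a limit theorem for quadratic functions of the mixing variable, and an asymptotic independence argument. For central strings it further needs a local analysis of conditioned multinomial vectors and their moments up to order four, which is written out for $\vL=(0,\ldots,0,N)$.

We avoid the mixture. The whole degree is a sum of a bounded function over pairs of independent letters, so it equals a sum of independent variables up to an error of mean square $O(N^2)$. A central weight has probability of order $N^{-1/2}$. Conditioning on it therefore leaves an error of mean square $O(N^{5/2})$, which is negligible against $N^3$. Thus one estimate serves both theorems, for all $\vL$, and gives the variances along with normality. We quote only the inversion interpretation of the $q$-binomial and the continuity theorem for moment generating functions.

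The ingredients have known sources. The closest precedent is Janson's proof \cite{J12} of the limit theorem of Bliem and Kousidis \cite{BK} for generalized Galois numbers, which concerns the inversion part of the unrestricted case $\vL=(0,\ldots,0,N)$. From it we take the use of random labels followed by Hoeffding's projection \cite{Hoe}. Independent uniform letters are used in \cite{KS} to describe the mixing variable. Our pair statistic is a variant of the inversion statistic in Schilling \cite{Sch}, and we derive it from scratch. Conditioning by Fourier inversion goes back to Bartlett \cite{Bar}; see Holst \cite{Hol}, who also treats $U$-statistics, and Janson \cite{J01} for moments. What we add is the combination of these ideas and the evaluation of the constants.

Section \ref{sec:prob} contains the probabilistic argument, and Section \ref{sec:fusion} reads off the theorems on fusion modules. Section \ref{sec:higher}, which is not needed for them, proves \cite[Conjecture 4.5]{KS}. Statement numbers in \cite{KS} refer to the arXiv version.

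\section{$q$-supernomials as sums over pairs}\label{sec:prob}

\subsection{Notation}

A nonzero polynomial with nonnegative coefficients, divided by its value at $1$, is a probability generating function. We speak of the mean and variance of the polynomial accordingly. A sequence of polynomials is \emph{asymptotically normal} if the standardized distributions converge to $\cN(0,1)$. The arrow $\Rightarrow$ denotes convergence in distribution together with convergence of the first two moments. Convergence of moment generating functions on $\mathbf{R}$ implies convergence in distribution \cite{Cur}, and it implies $\Rightarrow$ by uniform integrability.

For $\va\in\mathbf{R}_+^m$ and $1\le i,j\le m$ put $b_0=b_{m+1}=0$ and
\begin{gather*}
\rho_i=\sum_{k\ge i}\frac{a_k}{k+1},\qquad b_i=i\rho_i,\qquad t_i=\sum_{k<i}a_k,\qquad c_i=\sum_{k\ge i}\frac{k+1-i}{k+1}\,a_k,\\
f_i=a_i+b_{i+1}+b_{i-1}+2b_i+2t_i,\\
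\Sigma_{i,j}=\sum_{k\ge\max(i,j)}a_k\Big(\frac{\min(i,j)}{k+1}-\frac{ij}{(k+1)^2}\Big).
\end{gather*}
Note that $a_i+b_{i+1}=(i+1)\rho_i$, or equivalently $a_i+b_{i+1}-b_i=\rho_i$. The limit theorems involve the homogeneous polynomials
\begin{align*}
M&=\sum_i b_i\big(b_i+t_i+\tfrac12\rho_i\big),\\
v&=\tfrac1{12}\sum_i(a_i+b_{i+1}-b_i)\,b_i\,(a_i+b_{i+1})=\tfrac1{12}\sum_i i(i+1)\rho_i^3,\\
\tau^2&=\tfrac14\vf\Sigma\vf^t+v,\qquad \kappa=\tfrac14\sum_i if_ic_i,\qquad \sigma^2=\tfrac1{12}\sum_k k(k+2)a_k
\end{align*}
in $\va$, of degrees $2,3,3,2,1$ respectively. If $\va\ne0$, then $v>0$ and $\sigma^2>0$.

\subsection{The random experiment}\label{sec:experiment}

Let $n=L_1+\cdots+L_m$, and fix a list $k_1,\ldots,k_n$ in which each $k$ occurs $L_k$ times. The $u$-th \emph{letter} is $\xi_u=(k_u,d_u,U_u)$. Here $d_u$ is uniform on $\{0,\ldots,k_u\}$, the \emph{label} $U_u$ is uniform on $[-\frac12,\frac12]$, and all these variables are independent. For $\xi=(k,d,U)$ let
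\[
x_i(\xi)=1_{\{d<i\le k\}},\qquad y_i(\xi)=1_{\{d=i\}},\qquad X(\xi)=\sum_{i=1}^m x_i(\xi)=k-d .
\]
We have
\begin{equation}\label{eq:xy}
x_i+y_i=x_{i+1}+1_{\{k=i\}},
\end{equation}
because both sides indicate $d\le i\le k$. With $\xi'=(k',d',U')$, define
\[
h(\xi,\xi')=\sum_{i=1}^m x_i(\xi)\Big(x_i(\xi')+1_{\{k'<i\}}+y_i(\xi')1_{\{U<U'\}}\Big)
\]
and
\begin{equation}\label{eq:TS}
T=\sum_{u,w=1}^n h(\xi_u,\xi_w),\qquad S=\sum_{u=1}^n X(\xi_u).
\end{equation}

\begin{lem}\label{lem:model}
We have $\sum_s z^s\,\tilde T(\vL,s)(q)=\Exp(z^Sq^T)\prod_k(k+1)^{L_k}$.
\end{lem}

\begin{proof}
Condition on the labels, which are almost surely distinct. Let $K_i=\{u:k_u=i\}$, $A_i=\{u:x_i(\xi_u)=1\}$ and $j_i=|A_i|$, so that $A_{m+1}=\emptyset$. By \eqref{eq:xy}, the set $B_i=A_{i+1}\cup K_i$ has $L_i+j_{i+1}$ elements and is the disjoint union of $A_i$ and $\{w:d_w=i\}$.

Conversely, suppose that sets $A_m,\ldots,A_1$ satisfy $A_i\subseteq A_{i+1}\cup K_i$ for all $i$. Then $\{i:u\in A_i\}$ is a final segment of $\{1,\ldots,k_u\}$, possibly empty. So these sets come from exactly one choice of $d_1,\ldots,d_n$.

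By definition, $S=\sum_ij_i$ and
\[
T=\sum_i\big(j_i(j_i+L_1+\cdots+L_{i-1})+\inv_i\big),
\]
where $\inv_i$ counts the pairs $u\in A_i$, $w\in B_i\setminus A_i$ with $U_u<U_w$. This is the inversion number of the $0$--$1$ word of $A_i$ in $B_i$, read by increasing label. Hence the sum of $q^{\inv_i}$ over the $j_i$-subsets $A_i$ of $B_i$ is $\qbinom{L_i+j_{i+1}}{j_i}_q$ \cite[Theorem 3.6]{And}. Fixing the $j_i$ and summing over $A_1,A_2,\ldots,A_m$ in turn gives the summand of \eqref{eq:def}.
\end{proof}

\subsection{A general limit theorem}

In this subsection the letters and the functions $h$ and $X$ are arbitrary, and may depend on $N$. For a nonrandom $\xi$ put
\begin{equation}\label{eq:G}
g(\xi)=\sum_{w=1}^n\Exp\big(h(\xi,\xi_w)+h(\xi_w,\xi)\big),\qquad\text{and let}\quad G=\sum_{u=1}^ng(\xi_u).
\end{equation}

\begin{prp}\label{prp:clt}
For each $N$ let $\xi_1,\ldots,\xi_n$ be independent, where $n/N$ has a positive limit. Let $h$ be real valued and $X$ integer valued, both uniformly bounded. Assume that the probabilities $\Prob(X(\xi_u)=0)$ and $\Prob(X(\xi_u)=1)$ are bounded away from zero. Define $T,S,G$ by \eqref{eq:TS} and \eqref{eq:G}, and suppose that
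\[
\var(G)/N^3\to\tau^2,\qquad \cov(G,S)/N^2\to\kappa,\qquad \var(S)/N\to\sigma^2
\]
for some constants $\tau^2,\kappa,\sigma^2$. Then:
\begin{enumerate}
\item[(i)] $(T-\Exp T)/N^{3/2}\Rightarrow\cN(0,\tau^2)$.
\item[(ii)] If the integers $s_N$ satisfy $s_N=\Exp S+o(\sqrt N)$, then conditionally on $S=s_N$ we have $(T-\Exp T)/N^{3/2}\Rightarrow\cN(0,\tau^2-\kappa^2/\sigma^2)$.
\end{enumerate}
\end{prp}

\begin{proof}
\emph{The linear part.} Put $Z=(G-\Exp G)/N^{3/2}$. The variables $\bar g_u=(g(\xi_u)-\Exp g(\xi_u))/N$ and $\bar X_u=X(\xi_u)-\Exp X(\xi_u)$ are centered and uniformly bounded. Fix a real $\lambda$, and for real $\theta$ let
\[
\phi_N(\theta)=\Exp\, e^{\lambda Z+\ii\theta(S-\Exp S)/\sqrt N}=\prod_u\Exp\, e^{(\lambda\bar g_u+\ii\theta\bar X_u)/\sqrt N}.
\]
The $u$-th factor is $1+\frac1{2N}\Exp(\lambda\bar g_u+\ii\theta\bar X_u)^2+O(N^{-3/2})$, so
\begin{equation}\label{eq:limit}
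\phi_N(\theta)\to\exp\big(\tfrac12\tau^2\lambda^2+\ii\kappa\lambda\theta-\tfrac12\sigma^2\theta^2\big).
\end{equation}
Taking $\theta=0$ shows $Z\Rightarrow\cN(0,\tau^2)$.

The modulus of the $u$-th factor is its value at $\theta=0$ times $|\sum_jp_je^{\ii j\vartheta}|$. Here $\vartheta=\theta/\sqrt N$, and $(p_j)$ is the law of $X(\xi_u)$ after reweighting by $e^{\lambda\bar g_u/\sqrt N}$. These weights are bounded above and below, so $p_0p_1\ge\delta$ for some $\delta>0$ independent of $u$ and $N$. For $|\vartheta|\le\pi$ it follows that
\begin{equation}\label{eq:bound}
\Big|\sum_jp_je^{\ii j\vartheta}\Big|^2=\sum_{j,l}p_jp_l\cos\big((j-l)\vartheta\big)\le1-2\delta(1-\cos\vartheta)\le e^{-4\delta\vartheta^2/\pi^2}.
\end{equation}
Thus $|\phi_N(\theta)|\le\phi_N(0)e^{-c\theta^2}$ for $|\theta|\le\pi\sqrt N$, with a constant $c>0$. Also $\sigma^2>0$, by the assumption on $X$. Fourier inversion, \eqref{eq:limit} and dominated convergence now give
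\begin{align*}
\sqrt N\,\Exp\big(e^{\lambda Z}1_{\{S=s_N\}}\big)&=\frac1{2\pi}\int_{-\pi\sqrt N}^{\pi\sqrt N}\phi_N(\theta)\,e^{-\ii\theta(s_N-\Exp S)/\sqrt N}\,d\theta\\
&\to\frac1{\sigma\sqrt{2\pi}}\exp\big(\tfrac12(\tau^2-\kappa^2/\sigma^2)\lambda^2\big).
\end{align*}
The case $\lambda=0$ reads $\Prob(S=s_N)\sim(2\pi\sigma^2N)^{-1/2}$. Dividing by it, we get $Z\Rightarrow\cN(0,\tau^2-\kappa^2/\sigma^2)$ conditionally on $S=s_N$.

\emph{The remainder.} Let $(\xi'_u)$ be an independent copy of $(\xi_u)$, and let $\Exp'$ integrate over the copy only. For all $u,w$ put
\[
R_{uw}=h(\xi_u,\xi_w)-\Exp'h(\xi_u,\xi_w')-\Exp'h(\xi_u',\xi_w)+\Exp h(\xi_u,\xi'_w).
\]
Then $R=\sum_{u,w}R_{uw}$ equals $T-G$ plus a constant. The $R_{uw}$ are uniformly bounded, and for $u\ne w$ the integral of $R_{uw}$ over either one of $\xi_u,\xi_w$ vanishes. So $\Exp(R_{uw}R_{u'w'})=0$ whenever some index occurs exactly once in $(u,w,u',w')$. This leaves $O(n^2)$ quadruples, whence $\Exp R^2=O(N^2)$. Therefore
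\[
\Delta=\frac{T-\Exp T}{N^{3/2}}-Z=\frac{R-\Exp R}{N^{3/2}}
\]
satisfies
\[
\Exp\Delta^2=O(N^{-1}),\qquad \Exp(\Delta^2\mid S=s_N)\le\frac{\Exp\Delta^2}{\Prob(S=s_N)}=O(N^{-1/2}).
\]
Both limits for $Z$ thus carry over to $Z+\Delta$.
\end{proof}

\subsection{The constants}

We return to the experiment of \S\ref{sec:experiment}.

\begin{lem}\label{lem:const}
With all constants evaluated at $\va=\vL$, we have
\[
\Exp T=M+\sum_k\frac{k(2k+1)}{12(k+1)}L_k,\qquad \var(G)=\tau^2,\qquad \cov(G,S)=\kappa,
\]
as well as $\Exp S=\frac12\sum_kkL_k$, $\var(S)=\sigma^2$ and $\kappa^2\le(\tau^2-v)\sigma^2$.
\end{lem}

\begin{proof}
The moments of $S$ are those of a sum of independent uniform variables. For a letter with given $k$, the indicators $x_i,y_i$ vanish if $i>k$. For $i,j\le k$ we have
\[
\Exp y_i=\frac1{k+1},\quad \Exp x_i=\frac i{k+1},\quad \Exp(x_ix_j)=\frac{\min(i,j)}{k+1},
\]
and $\cov(x_i,X)=\frac1{k+1}\sum_{d<i}(\frac k2-d)=\frac{i(k+1-i)}{2(k+1)}$. Put $J_i=\sum_ux_i(\xi_u)$. Summation over the letters gives $\sum_u\Exp y_i(\xi_u)=\rho_i$ and
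\begin{equation}\label{eq:J}
\Exp J_i=b_i,\qquad\cov(J_i,J_j)=\Sigma_{i,j},\qquad\cov(J_i,S)=\tfrac12ic_i .
\end{equation}

In particular $\sum_{u,w}\Exp h(\xi_u,\xi'_w)=M$. This sum differs from $\Exp T$ only in the terms $u=w$. Since $h(\xi,\xi)=\sum_ix_i(\xi)$, a letter with $k_u=k$ contributes the correction
\[
\sum_{i=1}^k\frac i{k+1}\Big(1-\frac i{k+1}-\frac1{2(k+1)}\Big)=\frac{k(2k+1)}{12(k+1)} .
\]

Next, for a fixed $\xi=(k,d,U)$ we have $\Prob(U<U_w)=\frac12-U$, so
\[
g(\xi)=\sum_ix_i\big(b_i+t_i+(\tfrac12-U)\rho_i\big)+\sum_ib_i\big(x_i+1_{\{k<i\}}+(\tfrac12+U)y_i\big).
\]
By \eqref{eq:xy}, $\sum_ib_iy_i=b_k+\sum_i(b_{i-1}-b_i)x_i$. Using also $\rho_i=a_i+b_{i+1}-b_i$, we obtain, up to a term depending only on $k$,
\[
g(\xi)=\tfrac12\sum_if_ix_i+U\psi(\xi),\qquad \psi=\sum_{i\le k}\rho_i(iy_i-x_i).
\]
Hence, up to a constant, $G=\frac12\sum_if_iJ_i+\sum_uU_u\psi(\xi_u)$. The last sum is uncorrelated with every function of $d_1,\ldots,d_n$, because the labels are centered and independent of the $d_u$. So \eqref{eq:J} gives $\cov(G,S)=\kappa$, and the first sum has variance $\frac14\vf\Sigma\vf^t$. The Cauchy--Schwarz inequality for the first sum and $S$ gives the asserted inequality.

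Finally, as a function of $d=0,\ldots,k$, the term $iy_i-x_i$ is the vector $(-1,\ldots,-1,i,0,\ldots,0)$ with $i$ entries $-1$. These are the Helmert vectors, which are pairwise orthogonal with squared lengths $i(i+1)$. As $\Exp U_u^2=\frac1{12}$, the last sum in $G$ has variance
\[
\frac1{12}\sum_k\frac{L_k}{k+1}\sum_{i\le k}i(i+1)\rho_i^2=\frac1{12}\sum_ii(i+1)\rho_i^3=v.\qedhere
\]
\end{proof}

\section{Consequences for fusion and Demazure modules}\label{sec:fusion}

\subsection{Fusion modules}

Let $\cF(\vL)=(\mathbf{C}^2)^{\ast L_1}\ast\cdots\ast(\mathbf{C}^{m+1})^{\ast L_m}$. We use the grading of \cite[\S3.1]{KS}, in which the character formula of Feigin and Feigin \cite[Theorem 5.1]{FF} reads
\[
\chi(\cF(\vL))(z,q)=\sum_sz^s\,\tilde T(\vL,s)(q).
\]
The coefficients of the powers of $z$ are the string functions, and the value at $z=1$ is the basic specialization. The following are Theorems 3.1 and 3.2 of \cite{KS}, with the correction explained in Remark \ref{rem:four}. Constants without an argument are evaluated at $\va$.

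\begin{thm}\label{thm:basic}
Let $\vL^N/N\to\va\ne0$. The basic specializations of the modules $\cF(\vL^N)$ are asymptotically normal. Their means are exactly
\[
M(\vL^N)+\sum_{k=1}^m\frac{k(2k+1)}{12(k+1)}L_k^N,
\]
and their variances, divided by $N^3$, converge to $\frac14\vf\Sigma\vf^t+v>0$.
\end{thm}

\begin{thm}\label{thm:strings}
Let $\vL^N/N\to\va\ne0$ and $s_N=\lfloor\frac12\sum_kkL_k^N\rfloor$, or more generally let $s_N$ be any integers with $s_N=\frac12\sum_kkL_k^N+o(\sqrt N)$. The string functions $\tilde T(\vL^N,s_N)(q)$ are asymptotically normal. Their means, divided by $N^2$, converge to $M$. Their variances, divided by $N^3$, converge to $\frac14\vf\Sigma'\vf^t+v>0$, where
\[
\Sigma'_{i,j}=\Sigma_{i,j}-\frac{ij\,c_ic_j}{4\sigma^2}.
\]
\end{thm}

\begin{proof}[Proof of both theorems]
By Lemma \ref{lem:model}, the two distributions are those of $T$ and of $T$ given $S=s_N$. The functions $h$ and $X$ are bounded in terms of $m$, and each $X(\xi_u)$ takes each of the values $0$ and $1$ with probability at least $1/(m+1)$. By Lemma \ref{lem:const} and homogeneity, Proposition \ref{prp:clt} applies with the constants $\tau^2,\kappa,\sigma^2$ of $\va$. It yields the limiting variances $\tau^2$ and
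\[
\tau^2-\kappa^2/\sigma^2=\tfrac14\vf\Sigma'\vf^t+v.
\]
Both are at least $v>0$, by the inequality in Lemma \ref{lem:const}. That lemma also gives $\Exp T$, and part (ii) of the proposition shows that $\Exp(T\mid S=s_N)=\Exp T+o(N^{3/2})$.
\end{proof}

\begin{rem}\label{rem:four}
In \cite[Theorem 3.2]{KS} the denominator in $\Sigma'$ is printed as $2\sigma^2$. That value cannot be right. Take $m=1$ and $L_1^N=N$, so that $f_1=2$, $c_1=\frac12$, $\Sigma_{1,1}=\sigma^2=\frac14$ and $v=\frac1{48}$. The denominator $2\sigma^2$ would give the negative limiting variance $\frac1{48}-\frac14$. The denominator $4\sigma^2$ gives $\frac1{48}$. This agrees with the known variance $N^2(N+1)/48$ of $\tilde T(N,N/2)=q^{N^2/4}\qbinom N{N/2}_q$ for even $N$.
\end{rem}

\subsection{Demazure modules}

As recalled in \cite[\S3.2]{KS}, the Demazure modules of $\widehat{\mathfrak{sl}}_2$ with a fixed highest weight of positive level are fusion modules in which one exponent grows and the others stay bounded. The two theorems cover this case, since some $a_k$ may vanish.

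The grading by the imaginary root is covered too. Up to a constant, that degree is $T-\gamma_NnS$ with $\gamma_N\to1$ \cite[Proposition 3.5]{KS}. This is the pair sum of $h(\xi,\xi')-\gamma_NX(\xi)$, for which $G$ becomes $G-\gamma_NnS$ plus a constant. With $\alpha=\sum_ka_k$, Proposition \ref{prp:clt}(i) gives a normal limit of variance $\tau^2-2\alpha\kappa+\alpha^2\sigma^2\ge\tau^2-\kappa^2/\sigma^2>0$.

\section{Symmetric powers in higher rank}\label{sec:higher}

Fix $r\ge2$, and let $\mu$ be the partition with $L_k$ parts equal to $k$. Consider the fusion module $\cF_\mu=V_{\omega_1}^{\ast L_1}\ast\cdots\ast V_{m\omega_1}^{\ast L_m}$ of $\mathfrak{sl}_r\otimes\mathbf{C}[t]$. By Kedem \cite[Corollary 7.6]{Ked} (see \cite[Proposition 4.2]{KS}), its string function of weight $\nu\in\mathbf{Z}_+^r$, $|\nu|=|\mu|$, is
\[
S^*_{\nu,\mu}(q)=q^{\sum_i(i-1)\mu_i}\sum_\eta K_{\eta,\nu}K_{\eta,\mu}(q^{-1}),
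\]
where $K_{\eta,\nu}$ and $K_{\eta,\mu}(q)$ are the Kostka numbers and polynomials.

In place of Lemma \ref{lem:model} we quote a theorem of Schilling \cite[(2.1) and Theorem 4.1]{Sch}. For weakly increasing words $W,W'$ on $\{1,\ldots,r\}$ let
\[
I(W,W')=\#\{i:W(i)>W'(i)\}+\#\{i:W(i+1)<W'(i)\},
\]
where only existing positions are compared. Then, for \emph{any} ordering $k_1,\ldots,k_n$ of the parts of $\mu$,
\begin{equation}\label{eq:sch}
S^*_{\nu,\mu}(q)=\sum q^{\sum_{u<w}I(W_u,W_w)} .
\end{equation}
The sum runs over the tuples of such words with lengths $k_1,\ldots,k_n$ and total content $\nu$. Both sides are symmetric in $\nu$, the right side by \cite{LLT}. For $r=2$ this grading corresponds to $nS-T$ in the notation of \S\ref{sec:experiment}.

\begin{thm}\label{thm:higher}
Let $\vL^N/N\to\va\ne0$, with associated partitions $\mu^N$. Let the weights $\nu^N$ be central, in the sense that $\nu^N_j=|\mu^N|/r+o(\sqrt N)$ for all $j$. Then the basic specializations $\sum_\nu S^*_{\nu,\mu^N}(q)$ and the string functions $S^*_{\nu^N,\mu^N}(q)$ are asymptotically normal, with variances of order $N^3$.
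\end{thm}

\begin{proof}
Take independent letters $\xi_u=(W_u,U_u)$, where $W_u$ is a uniform weakly increasing word of length $k_u$ and $U_u$ is an independent label. Put $h(\xi,\xi')=I(W,W')1_{\{U<U'\}}$. Let $\ell=r-1$, and let $X(\xi)\in\mathbf{Z}^\ell$ count the entries $2,\ldots,r$ of $W$. Applying \eqref{eq:sch} in the order of the labels shows that the two distributions are those of $T$ and of $T$ given $S=s_N:=(\nu_2^N,\ldots,\nu^N_r)$. By symmetry of the content of $W_u$, we have $s_N=\Exp S+o(\sqrt N)$.

The quantities $\var(G)$, $\cov(G,S)$ and $\cov(S,S)$ are homogeneous polynomials in $\vL$ of degrees $3$, $2$ and $1$. After scaling they therefore converge to a number $\tau^2$, a row vector $\kappa$ and a matrix $C$. Each $X(\xi_u)$ takes the value $0$ and each unit vector with probability bounded away from zero, so $C$ is positive definite.

The proof of Proposition \ref{prp:clt} now needs two changes. First, take $\theta\in\mathbf{R}^\ell$. The middle bound in \eqref{eq:bound} becomes $1-2\delta\sum_{l}(1-\cos\vartheta_l)$. Fourier inversion shows that $\Prob(S=s_N)$ has order $N^{-\ell/2}$, and that $Z\Rightarrow\cN(0,\tau^2-\kappa C^{-1}\kappa^t)$ given $S=s_N$. Second, a product of $2\ell$ terms $R_{uw}$ has mean zero if some index occurs exactly once. Hence $\Exp R^{2\ell}=O(N^{2\ell})$, and by Jensen's inequality
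\[
\Exp(R^2\mid S=s_N)\le\big(\Exp R^{2\ell}/\Prob(S=s_N)\big)^{1/\ell}=O(N^{5/2}).
\]
The remainder is thus negligible as before.

It remains to see that the limiting variances are positive. Here $g(\xi)$ is a function of $W$ plus $U\psi(W)$, where
\[
\psi(W)=\sum_w\Exp\big(I(W_w,W)-I(W,W_w)\big).
\]
Choose $k$ with $a_k>0$, and let $W$ consist of $k$ ones. Then $I(W',W)-I(W,W')$ is $1$ if $W'$ has a $k$-th entry exceeding $1$, and is $0$ otherwise. So $\psi(W)\ge L_k/2$. For every $\beta\in\mathbf{R}^\ell$ it follows that
\[
\var(G-\beta\cdot S)\ge\frac1{12}\sum_u\Exp\,\psi(W_u)^2\ge\frac{L_k^3}{48}\binom{k+r-1}{k}^{-1}.
\]
Taking $\beta=N\kappa C^{-1}$ and dividing by $N^3$ gives $\tau^2\ge\tau^2-\kappa C^{-1}\kappa^t>0$.
\end{proof}

The local limit theorems proposed in \cite[Conjectures 3.3 and 3.4]{KS} do not follow from this argument, since the remainder $R$ is not small on the scale of a single degree.

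\end{document}
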